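\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tO}{\tilde O}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\title{\LARGE\bf Lattices Are Necessary for Distributed Source Coding:\\ Optimal High-Resolution Codes for a Linear Function of Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two encoders separately observe correlated Gaussian sources $X_1$ and $X_2$, and a decoder reconstructs $X_1-cX_2$. Krithivasan and Pradhan showed that binning with a common lattice can beat Gaussian quantization with random binning. We prove that, for strongly correlated sources at high resolution, every optimal code bins with a common lattice. If an arbitrary code of blocklength $n$ spends at most $r$ nats more than the lattice sum rate, then there is a lattice $\Lambda\subset\R^n$ such that each message and the corresponding source modulo $\Lambda$ determine each other at a fine scale, up to $rn^{\epsilon}$ nats. This lattice is necessarily a good channel code. For optimal codes at polynomially small distortion the error is $n^{1/2+\epsilon}$ nats. The proof develops an entropic argument of Freiman type in which the Gaussian contribution to the entropy of a sum cancels exactly.
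\end{abstract}

\section{Introduction}

The theory of distributed source coding began with the theorem of Slepian and Wolf \cite{sw}, which can be proved by assigning source sequences to bins at random. Its lossy counterpart is the Berger--Tung scheme \cite{berger,tung}, in which each encoder quantizes its source and bins the result independently of the other. For reconstructing two sources, this scheme is optimal at high resolution \cite{zb} and in the quadratic Gaussian case \cite{wtv}.

Matters are different when the decoder wants a function of the sources. In \cite{km}, a common linear code was used to compute the modulo-two sum of binary sources below the Slepian--Wolf sum rate. In \cite{kp}, Krithivasan and Pradhan used a common lattice to reconstruct $Z=X_1-cX_2$ from Gaussian sources, and achieved the region $2^{-2R_1}+2^{-2R_2}\le D/\sigma_Z^2$. In \cite{wagner}, this region was shown to be within one bit of optimal for the difference of two sources. Bounded gaps for general $c$ were obtained in \cite{mt,yx}. Further uses of algebraic codes are surveyed in \cite{ng}, and the binary sources for which they help are studied in \cite{tw}. In \cite{pz,sp}, single-letter formulas and single-letter random ensembles were shown to be suboptimal in several networks.

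Three remarks on this literature explain our goal. (a) The achievability results show that structure is sufficient, and the converses bound rates. Neither describes an arbitrary good code. (b) The negative results exclude particular classes of schemes. As pointed out in \cite{kp} in connection with \cite{km}, the basic question is whether the same performance can be reached without algebraic structure at all. (c) Questions of this kind belong to additive combinatorics, where Marton's conjecture has been proved \cite{ggmt} and nearly polynomial bounds are known for Freiman's theorem \cite{rag}. These theorems do not answer the Gaussian question. A Gaussian-shaped piece of a lattice in $\R^n$ already has doubling $e^{\Theta(n)}$. Even polynomial bounds would therefore lose $\Theta(n)$ nats, which is the order of the entire gain due to lattices. Moreover, a lossy code satisfies additive relations only approximately, and Freiman's theorem returns a progression rather than a lattice.

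In this paper we answer the question for the problem of \cite{kp}, for strongly correlated sources at high resolution. We assume nothing about the encoders. From near-optimality of the sum rate alone we construct a lattice, and show that the bins of both encoders are its cosets up to a vanishing number of nats per sample. Along the way we show that the sum rate of \cite{kp} is optimal in this regime.

Several ideas are borrowed. The alternative between adding two copies of a variable and conditioning on their sum is from \cite{ggmt}. In \cite{rag} it is used to obtain slow growth of entropy and then almost periods. The covering by a maximal dissociated set is Chang's \cite{chang}, and the use of the conditional entropy power inequality follows \cite{oohama}. The new points are a version of the growth argument that has no loss of order $n$, and the passage from approximate periods to a true lattice of the correct volume.

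Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:main} states the results. Section \ref{sec:add} shows that the messages of a good code are approximately additive. Section \ref{sec:long} extends additivity to long sums, Section \ref{sec:lattice} constructs the lattice, and Section \ref{sec:finish} completes the proof. Section \ref{sec:concl} concludes.

We use the following notation. Logarithms are natural unless a base is shown. Jointly Gaussian vectors in $\R^n$ are centered with i.i.d.\ coordinates unless stated otherwise, and $\Var$ is the variance per coordinate. Each occurrence of $G_t$ is a fresh independent $\mathcal N(0,tI)$ vector, unless it refers back to a noise already introduced. We put
\[
\ell(t)=\frac n2\log\frac1t .
\]
We write $t\approx t'$ if $t/t'=1+o(1/n)$. The symbol $\tO$ hides constants and powers of $\log n$.

\section{Preliminaries on Gaussian observations and lattices}\label{sec:prelim}

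The three lemmas of this section are proved in Appendix \ref{app:prelim}.

\subsection{Labels and Observations}

A \emph{label} of a Gaussian vector $A$ is any random variable $L$ jointly distributed with $A$. An \emph{observation} of $A$ is a family $\Omega$ of vectors that is jointly Gaussian with $A$ and independent of $L$ given $A$. Since $\E[A|\Omega]$ is sufficient, $I(L;\Omega)$ depends only on $t=\Var(A|\Omega)$. We denote it by $\psi_L(t)$, and set $\psi_L(t)=0$ for $t\ge\Var A$.

\begin{lemma}\label{lem:psi}
(a) If $t'\le t$, then $0\le\psi_L(t')-\psi_L(t)\le\frac n2\log(t/t')$.

(b) If $t'<t\le w=\Var A$, then $\psi_L(t)\le\frac{w-t}{t-t'}\,(\psi_L(t')-\psi_L(t))$.

(c) Let $A_1,\dots,A_k,\Omega$ be jointly Gaussian, and let each $L_i$ be generated from $A_i$ with independent randomness. Then
\[
I(L_i;\Omega,L_1,\dots,L_{i-1})\le\psi_{L_i}\big(\Var(A_i|\Omega,A_1,\dots,A_{i-1})\big).
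\]
\end{lemma}

By (a), replacing $t$ by $t'\approx t$ changes $\psi_L(t)$ by $o(1)$. The next lemma concerns arbitrary random vectors. Its first part is in the spirit of \cite{pw}.

\begin{lemma}\label{lem:cont}
(a) $|h(A+G_u|L)-h(A'+G_u|L)|\le\big(\frac nu\,\E|A-A'|^2\big)^{1/2}$.

(b) Suppose that the laws of $(A,L)$ and $(A',L')$ are within $n^{-2}$ in total variation, and that $1/u$, $\E|A|^2$ and $\E|A'|^2$ are at most $n^{O(1)}$. Then $h(A+G_u|L)-h(A'+G_u|L')=o(1)$.
\end{lemma}

We also use the entropy power inequality \cite{stam} in the form
\begin{equation}\label{eq:epi}
h(A\pm B)\ge\tfrac12h(A)+\tfrac12h(B)+\tfrac n2\log2
\end{equation}
for independent $A,B$, and its averaged version for conditionally independent vectors.

\subsection{Gaussian Noise modulo a Lattice}

For a full-rank lattice $\Lambda$, let $[x]$ denote $x\bmod\Lambda$ and let $\vol\Lambda$ be the volume of the quotient torus. Entropies on the torus refer to Lebesgue measure.

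\begin{lemma}\label{lem:torus}
Let $\Lambda\subset\R^k$ be a lattice, let $g(t)=h([G_t])$, and let $N\ge k$ be sufficiently large.

(a) $0\le g(16t)-g(4t)\le g(4t)-g(t)\le k\log2$.

(b) If the dual lattice has minimum distance at least $N$, then $g(1)\ge\log\vol\Lambda-1$.

(c) If $\Lambda$ has minimum distance at least $N$, then $g(1)\ge h(G_1)-1$.
\end{lemma}

A linear change of variables gives the same statements for Gaussian noise of any covariance.

\section{The structure of optimal codes}\label{sec:main}

\subsection{Problem Statement and Main Result}

Let $X_1,X_2$ be memoryless jointly Gaussian sources with unit variances and correlation $\rho$. Let $\sigma_Z^2=1+c^2-2\rho c$. We normalize the blocks of length $n$ by
\[
X=X_1^n/\sigma_Z,\qquad Y=cX_2^n/\sigma_Z,\qquad Z=X-Y,
\]
so that $\Var Z=1$. In this normalization the sum rate of \cite{kp} is $\log(2/D)$ nats per sample.

\begin{defi}
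An $(n,D,r)$ code consists of finite-valued functions $U$ of $X$ and $V$ of $Y$, and a decoder $\hat Z(U,V)$, such that
\[
\E|Z-\hat Z|^2\le nD,\qquad H(U)+H(V)\le n\log\frac2D+r .
\]
\end{defi}

Entropy is at most the logarithm of the number of messages, so fixed-rate codes are included.

\begin{thm}\label{thm:main}
There is an absolute constant $\rho_0<1$ with the following property. Let $\rho_0\le\rho<1$, $\rho\le c\le1/\rho$, $\epsilon>0$ and $a\ge2$. Then there are $b$ and $n_0$ such that, for every $(n,D,r)$ code with $n\ge n_0$, $D\le n^{-b}$ and $r\ge1$, some lattice $\Lambda\subset\R^n$ satisfies the following. Put $\tilde X=X+G_{n^{-a}}$ and $\tilde Y=Y+G_{n^{-a}}$.
\begin{enumerate}
\item[(i)] Each message determines the coset of its source:
\[
I(X;[\tilde X]\mid U)\le rn^\epsilon,\qquad I(Y;[\tilde Y]\mid V)\le rn^\epsilon .
\]
\item[(ii)] Each message depends on its source only through the coset:
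\[
I(U;\tilde X\mid[\tilde X])\le rn^\epsilon,\qquad I(V;\tilde Y\mid[\tilde Y])\le rn^\epsilon .
\]
\item[(iii)] The lattice is a good channel code for the noise $Z$:
\[
h(Z)-h([Z])\le rn^\epsilon,\qquad \log\vol\Lambda-h([Z])\le rn^\epsilon .
\]
\end{enumerate}
\end{thm}
\pf See Sections \ref{sec:add}--\ref{sec:finish}.

\medskip
The small added noise hides the shapes of the quantization cells and leaves the binning visible. Part (i) says that a bin meets few cosets of $\Lambda$, and part (ii) says that it fills them. In part (iii), the first quantity is the equivocation of $Z$ given its syndrome, and the second says that the syndrome is almost uniform.

The next theorem shows that the hypothesis covers all optimal codes.

\begin{thm}\label{thm:rate}
Let $\rho,c$ be as above, let $n$ be large and let $e^{-n}\le D\le n^{-8}$. The least value of $H(U)+H(V)$ at distortion $D$ lies between
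\[
n\log\frac2D-O(1)\qquad\text{and}\qquad n\log\frac2D+O\big(\sqrt{n\log(1/D)}\big).
\]
The same holds for the least total length of fixed-rate messages.
\end{thm}
\pf The lower bound is proved in Section \ref{sec:boot} and the upper bound in Appendix \ref{app:ach}.

\medskip
Thus, for $\exp(-n^{1-\delta})\le D\le n^{-b}$, every optimal code satisfies (i)--(iii) with error $o(n)$. If $D$ is polynomially small, the error is at most $n^{1/2+\epsilon}$.

\subsection{Intuition about the Proof}

Suppose that the message of a vector $A$ is $A\bmod\Lambda$, with $\log\vol\Lambda=h(Z)$. It is then nearly independent of coarse observations of $A$, and it carries about $\ell(s)$ nats about $A+G_s$ for small $s$. It is also additive: the messages of $m$ independent vectors carry about $\ell(s)$ nats about their noisy sum.

We first show that every good code has these properties for bounded $m$, with error $O(r)$. To recognize a lattice in $\R^n$ we need $m$ to be a large power of $n$, and direct iteration loses a power of $m$. We avoid this loss by modifying the label, while keeping it within $rm^{\delta}$ nats of the original message, for an arbitrarily small $\delta$. The labelled vector stays exactly Gaussian throughout, so all terms of order $n$ cancel. The conditional law of the long sum has many almost periods. We show that these are described by about $n$ integer coordinates, which define the lattice.

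\section{Additivity of the messages}\label{sec:add}

Fix an $(n,D,r)$ code with $r\ge1$ and $D\le n^{-b}$. We call a variance $s$ \emph{fine} if $s=O(n^{-2})$ and $1/s=O(n^{b-2})$. Write
\[
X=X_0+(1-\gamma)Z,\qquad Y=X_0-\gamma Z,
\]
where $X_0$ is independent of $Z$ and has variance $\sigma^2$. The condition $\rho\le c\le1/\rho$ gives $0\le\gamma\le1$ and
\[
\sigma^2=c^2(1-\rho^2)/\sigma_Z^4\ge\rho^6/(1-\rho^2).
\]
So we may assume that $\sigma$ exceeds any given absolute constant. Note that $\Var X$ and $\Var Y$ lie in $[\sigma^2,\sigma^2+1]$, and that $1-\rho^2=\sigma^2/(\Var X\Var Y)$. Until the end of the proof of Lemma \ref{lem:boot}, implied constants multiplying the quantities $\kappa,\kappa_0,\kappa_1$ do not depend on $\sigma$.

\begin{defi}
Jointly Gaussian vectors $A,B$ with labels $L_A,L_B$ are \emph{$\kappa$-linked} if, for every fine $s$,
\[
I(L_A;L_B,A-B+G_s)\ge\ell(s)-\kappa,
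\]
and the same holds with $A$ and $B$ exchanged.
\end{defi}

A \emph{source vector} is a copy of $X$ or of $Y$, labelled by the output of the corresponding encoder.

\subsection{A Converse Bound}

Put $\bar\psi=\psi_U+\psi_V$, $t_0=\lfloor\sigma^2/12\rfloor$ and $\kappa_0=2r+\bar\psi(t_0)$.

\begin{lemma}\label{lem:conv}
We have $\kappa_0\le4r+2^{1-t_0}\bar\psi(1)$. The pair $X,Y$ is $\kappa_0$-linked. For $L\in\{U,V\}$ and fine $s$,
\begin{equation}\label{eq:tight}
\psi_L(t_0)\le\kappa_0,\qquad|\psi_L(s)-\ell(s)|\le\kappa_0 .
\end{equation}
\end{lemma}
\pf Let $\Gamma$ be a Gaussian observation given which $X$ and $Y$ are independent with variance $s$. They remain independent given $(\Gamma,U,V)$. By \eqref{eq:epi},
\[
\tfrac n2\log(2\pi eD)\ge h(Z|\Gamma,U,V)\ge\tfrac n2\log(4\pi es)-\tfrac12H(U|\Gamma)-\tfrac12H(V|\Gamma).
\]
Hence
\begin{equation}\label{eq:sum}
H(U)+H(V)\ge n\log\frac2D+\bar\psi(s)-2\ell(s),
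\end{equation}
and so $\bar\psi(s)\le2\ell(s)+r$.

Let $\Omega$ be an observation of $X_0$, independent of $Z$, with $\Var(X_0|\Omega)=t\in[1,\sigma^2]$. Let $\tilde Z=Z+G_s$. Then
\begin{align*}
I(U,V;\tilde Z|\Omega)&\ge\tfrac n2\log\tfrac{1+s}{s+D}=\ell(s)-o(1),\\
I(V;\tilde Z|\Omega)&\le I(V;Z|\Omega)\le\psi_V(t)-\psi_V(t+1),\\
I(U;\tilde Z|V,\Omega)&\le I(U;\tilde Z,Y|\Omega)\le\psi_U(s)-\psi_U(t+1)+o(1).
\end{align*}
The same holds with the encoders exchanged. Adding the two results gives $2\bar\psi(t+1)-\bar\psi(t)\le r+o(1)$. Iterating from $t=1$ proves the bound on $\kappa_0$.

Now take $t=\sigma^2$, so that $\Omega$ is trivial. The three inequalities give
\[
\ell(s)-\psi_V(\sigma^2)-o(1)\le I(U;\tilde Z|V)\le\psi_U(s)+o(1),
\]
and symmetrically for $V$. This proves that $X,Y$ are linked and gives the lower bounds on $\psi_L(s)$. The upper bounds follow from $\bar\psi(s)\le2\ell(s)+r$. \qed

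\subsection{Weakly Correlated Pairs}

\begin{lemma}\label{lem:tri}
Let $A,B,C$ be jointly Gaussian source vectors. Suppose that each has variance at least $1/4$ given the other two, and that $\Var(C|A-B,B-C)\ge2t_0$. If $A,B$ and $B,C$ are $\kappa$-linked with $\kappa\ge\kappa_0$, then $A,C$ are $O(\sigma^2\kappa)$-linked.
\end{lemma}
\pf Let $W_1=A-B+G_s$, $W_2=B-C+G_s$ and $W_\pm=W_1\pm W_2$. Since $\Var(B|A,C,W_1,W_2)\approx s/2$, Lemma \ref{lem:psi}(c) and \eqref{eq:tight} give
\[
I(L_B;L_A|L_C,W_1,W_2)\le\ell(s/2)-\ell(s)+O(\kappa).
\]
Subtracting this from $I(L_A;L_B,L_C,W_1,W_2)\ge\ell(s)-\kappa$, we get
\begin{equation}\label{eq:tri}
I(L_A;L_C,W_+,W_-)\ge\ell(2s)-O(\kappa).
\end{equation}

It remains to remove $W_-$. We have $W_-=\zeta+G_\nu$, where $\zeta=A+C-2\E[B|A,C]$, $\nu\ge1$, and the noise is independent of $(A,C,W_+)$. Let $\Gamma=\zeta+G_\nu$ be a second such observation with fresh noise. It at most doubles the posterior precision matrix of $(A,C)$, so $\Var(C|W_+,W_-,\Gamma)\ge t_0$. Also $\Var(A|C,W_+,W_-,\Gamma)\approx2s$. By \eqref{eq:tight} and \eqref{eq:tri},
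\begin{align*}
I(L_A,L_C;\Gamma|W_+,W_-)&\le I(L_C;W_+,W_-,\Gamma)+I(L_A;L_C,W_+,W_-,\Gamma)-I(L_A;L_C,W_+,W_-)\\
&=O(\kappa).
\end{align*}
Regard $(L_A,L_C,W_+)$ as a label of $\zeta-\E[\zeta|W_+]$, which has variance $w=O(\sigma^2)$. Apply Lemma \ref{lem:psi}(b) with $1/t=1/w+1/\nu$ and $1/t'=1/w+2/\nu$. This gives
\[
I(L_A,L_C;W_-|W_+)\le(1+2w/\nu)\,I(L_A,L_C;\Gamma|W_+,W_-)=O(\sigma^2\kappa).
\]
Since $W_+=A-C+G_{2s}$, the claim follows from \eqref{eq:tri} and the symmetric argument. \qed

\begin{lemma}\label{lem:pairs}
Any two jointly Gaussian source vectors with correlation in $[-1/4,1/4]$ are $\kappa_1$-linked, where $\kappa_0\le\kappa_1\le\exp(O(\log^2\sigma))\,\kappa_0$.
\end{lemma}
\pf Consider a Markov chain $A-B-C$ in which each adjacent pair is either a copy of the source pair, or two copies of one source with correlation in $[0,\rho]$. Each vector has variance at least $\sigma^2(1-\rho^2)/2\ge1/4$ given the others. Moreover,
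\[
\Var(C|A-B,B-C)^{-1}\le\Var(B|A-B)^{-1}+\Var(B|B-C)^{-1}\le4/\sigma^2 .
\]
So Lemma \ref{lem:tri} applies.

The chains $X-Y-X'$ and $Y-X-Y'$ give linked pairs of equal type with correlation $\rho^2$. Squaring the correlation $O(\log\sigma)$ times brings it below $1/4$. One more chain $X-Y-Y'$ gives a linked pair of mixed type with correlation below $1/4$.

Now let $A,C$ be as in the statement. Choose a copy $B$ of $Y$ so that $A,B$ and $B,C$ are pairs of the kinds just obtained. The resulting correlation matrix has all eigenvalues at least $1/2$. Thus $B$ exists, and $\Var(C|A-B,B-C)\ge\sigma^2/6$. Apply Lemma \ref{lem:tri} once more. \qed

\subsection{Sums of Boundedly Many Terms}

Let $(Y^{(1)},V^{(1)})=(Y,V)$. Let $Y^{(2j)}$ be the difference of two independent copies of $Y^{(j)}$, and let $V^{(2j)}$ be the pair of their labels.

\begin{lemma}\label{lem:sums}
Let $j$ be a power of two and let $s$ be fine. Then $I(V^{(j)};Y^{(j)}+G_s)\ge\ell(s)-O_j(\kappa_1)$. For three independent copies $(Y_i,V_i)$ of $(Y^{(j)},V^{(j)})$,
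\begin{equation}\label{eq:three}
I(V_3;V_1,V_2,Y_3-Y_1-Y_2+G_s)\ge\ell(s)-O_j(\kappa_1).
\end{equation}
\end{lemma}
\pf The first claim holds for $j=1,2$ by Lemmas \ref{lem:conv} and \ref{lem:pairs}. We pass from $2j$ to $4j$. Take independent copies $Y_{00},Y_{01},Y_{10},Y_{11}$ of $Y^{(j)}$, and let $L$ collect their labels. Add independent noise $G_s$ to each. Let $S,P,Q$ be the sums of the noisy vectors with signs $(+,-,-,+)$, $(+,-,+,-)$ and $(+,+,-,-)$. These three sums are independent, so
\[
I(L;S)\ge I(L;S,P)+I(L;S,Q)-I(L;S,P,Q).
\]
Each of $(S,P)$ and $(S,Q)$ is equivalent to two independent copies of $Y^{(2j)}+G_{2s}$. So the first two terms total at least $4\ell(2s)-O_j(\kappa_1)$.

For the last term, apply Lemma \ref{lem:psi}(c) to the $4j$ underlying copies of $Y$. Place one copy from each of $Y_{01},Y_{10},Y_{11}$ last. Each earlier copy has conditional variance at least $\sigma^2/4$, since $(S,P,Q)$ does not see a common shift of the four blocks. The last three conditional variances are fine and have product $\approx\det\big(s(I_3+\mathbf 1\mathbf 1^T)\big)=4s^3$. Hence $I(L;S,P,Q)\le\ell(4s^3)+O_j(\kappa_1)$. Finally $4\ell(2s)-\ell(4s^3)=\ell(4s)$ and $S=Y^{(4j)}+G_{4s}$. This completes the induction.

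Lemma \ref{lem:psi}(c) also gives $I(V_{01},V_{10},V_{11};S)=O_j(\kappa_1)$, because $Y_{00}$ acts as noise. So $I(V_{00};V_{01},V_{10},V_{11},S)\ge\ell(4s)-O_j(\kappa_1)$. Revealing the independent vector $Y_{11}$ gives \eqref{eq:three}. \qed

\subsection{Removing the Dependence on Coarse Observations}\label{sec:boot}

\begin{lemma}\label{lem:boot}
If $\sigma$ exceeds an absolute constant, then $\bar\psi(1)$ and $\kappa_1$ are $O_\sigma(r)$.
\end{lemma}
\pf Let $A=R_0+Z$ be a source vector of either type, with $R_0$ independent of $(X,Y)$. Put $\mathbf b=(1,-\gamma,1-\gamma)^T$. Let $(R_1,R_2,R_3)$ be independent of $(R_0,X,Y)$ with covariance $(\Var Y)I_3-\mathbf b\mathbf b^T$. Then the vectors $Y_i=R_i+\mathbf b_iZ$ are independent copies of $Y$. Call their messages $V_i$.

Take $s=n^{-6}$, $s'=n^{-4}$ and $s''=n^{-2}$. Let $\tilde Z=Z+G_{s''}$, and let $\Omega$ consist of
\[
W_0=R_0+G_{s'},\quad W_1=Y_1-A+G_s,\quad W_2=Y_2-Y+G_s,\quad W_3=Y_3-X+G_s .
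\]
By the choice of $\mathbf b$, $\Omega$ is independent of $Z$. Hence
\[
I(V,L_A,V_1,V_2,V_3,U;\tilde Z\mid\Omega)\ge\ell(s'')-o(1).
\]
Expand the left side by the chain rule in the order written, and use Lemma \ref{lem:psi}(c) and \eqref{eq:tight}.

The term of $V$ is at most $\kappa_0$, since $\Var(Y|Z,\Omega)\ge(\sigma^2-2)/3$. The term of $L_A$ is at most
\[
I(L_A;\tilde Z,\Omega,V)-I(L_A;W_0)\le\ell(s'')+\kappa_0-\psi_{L_A}(1)+o(1).
\]
Each of the last four terms is $O(\kappa_1)$. Indeed, given $\tilde Z$, $\Omega$ and the earlier vectors, the variances of $Y_1,Y_2,Y_3,X$ are $\approx s,s,s',s$. So the information between each label and ($\tilde Z$, $\Omega$, earlier labels) is at most $\ell(s),\ell(s),\ell(s'),\ell(s)$ respectively, plus $O(\kappa_1)$. These values are attained within $O(\kappa_1)$ without $\tilde Z$. For $V_1,V_2,U$ this is Lemma \ref{lem:pairs}. For $V_3$ it is \eqref{eq:three}, because
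\[
W_3-W_1-W_2-W_0=Y_3-Y_1-Y_2+G_{s'+3s}.
\]

We conclude that $\psi_{L_A}(1)=O(\kappa_1)$. By Lemmas \ref{lem:conv} and \ref{lem:pairs},
\[
\bar\psi(1)\le\exp(O(\log^2\sigma))\,\big(4r+2^{1-t_0}\bar\psi(1)\big).
\]
For large $\sigma$ the coefficient of $\bar\psi(1)$ on the right is below $1/2$. \qed

\medskip
This fixes $\rho_0$. From now on, implied constants may depend on $\rho,c,\epsilon,a$. For any $(n,D,1)$ code we now have $\kappa_0=O(1)$. So \eqref{eq:tight} and \eqref{eq:sum} prove the lower bound in Theorem \ref{thm:rate}.

\section{Additivity for long sums}\label{sec:long}

\subsection{States}

Let $K$ be a large integer, to be chosen in terms of $\epsilon$. Fix a power of two $J$ such that $(Y^*,V^*)=(Y^{(J)},V^{(J)})$ has variance $w\ge2^{K+3}$. Write $\psi^*=\psi_{V^*}$. There is $\kappa=O(r)$, with $\kappa\ge1$, such that for fine $s$ and independent copies,
\begin{equation}\label{eq:ref}
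\psi^*(2)\le\kappa,\qquad|\psi^*(s)-\ell(s)|\le\kappa,\qquad I(V_3^*;V_1^*,V_2^*,Y_3^*-Y_1^*-Y_2^*+G_s)\ge\ell(s)-\kappa .
\end{equation}
The lower bounds are Lemma \ref{lem:sums}. The upper bounds follow from Lemmas \ref{lem:psi}(c), \ref{lem:conv} and \ref{lem:boot}. For $\psi^*(2)$, all $J$ conditional variances exceed $1$. For $\psi^*(s)$, the first $J-1$ exceed $1$ and the last is $\approx s$.

\begin{defi}
A \emph{state} of level $v\in[4,w]$ consists of a copy of $(Y^*,V^*)$, an observation $\theta$ of $Y^*$ such that $A=Y^*-\theta$ is independent of $\theta$ and has variance $v$, and a random variable $L$ that determines $(V^*,\theta)$.
\end{defi}

We regard $L$ as a label of $A$. For $j$ independent copies of a state, let $S_j$ be the sum of the vectors $A$ and let $L^j$ be the tuple of labels.

Fix a power of two $m\in[n^{100},2n^{100})$ and put
\[
u=n^{-a-15},\qquad s_2=u/(mw),\qquad s_1=n^{-4}s_2,\qquad s_0=n^{-4}s_1 .
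\]
Choose $b$ so that $s_0$ is fine. Below, $j\le m$ is a power of two. To each state we attach
\[
\alpha=\psi_L(s_1)-\ell(s_1),\qquad\beta_j=\ell(js_2v)-I(L^j;S_j+G_{js_2v}).
\]
The number $\alpha$ measures the information that $L$ adds to $V^*$. The number $\beta_j$ measures the failure of additivity.

Since $L$ determines $(V^*,\theta)$, we have $\psi_L(t')-\psi_L(t)\ge\psi^*(t')-\psi^*(t)$ for $t'\le t\le v$. By \eqref{eq:ref},
\begin{equation}\label{eq:flat}
0\le\psi_L(2)\le\alpha+2\kappa,\qquad\psi_L(s)\le\ell(s)+\alpha+2\kappa\quad\text{for fine }s\ge s_1 .
\end{equation}
The chain rule gives $I(L^{2j};S_{2j}+G_t)\le I(L^j;S_j+G_{jv})+I(L^j;S_j+G_t)$. By repeated use of \eqref{eq:epi}, the first term on the right is at most $I(L;A+G_v)\le\psi_L(2)$. Therefore, for all $t>0$,
\begin{equation}\label{eq:upper}
I(L^j;S_j+G_t)\le I(L;A+G_t)+(\alpha+2\kappa)\log_2j .
\end{equation}
In particular,
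\begin{equation}\label{eq:betalow}
\beta_j\ge-(1+\log_2j)(\alpha+3\kappa).
\end{equation}

\subsection{Two Operations on States}

\begin{lemma}\label{lem:ops}
For each state of level $v\in[8,w/4]$ there are states of levels $2v$ and $v/2$, marked $+$ and $-$, such that for $j<m$,
\[
\alpha^++\alpha^-\le2\alpha+3\kappa,\qquad\beta_j^+\le\beta_{2j}+1,\qquad\beta_{2j}+\beta_j^-\le2\beta_j+1 .
\]
\end{lemma}
\pf Take two independent copies of the state, indexed $1$ and $2$.

\emph{The sum.} Put
\[
\theta'=-\frac v{w-v}(\theta_1+\theta_2)+R,\qquad Y_3^*=\theta'+A_1+A_2,
\]
where $R$ is an independent Gaussian vector chosen so that $\Var Y_3^*=w$. Then $\Var R\ge w/3$. The vector $Y_3^*$ is uncorrelated with $Y_1^*$ and $Y_2^*$, hence independent of them. Generate its label $V_3^*$ with fresh randomness.

Let $\Omega=\theta'+G_{s_0}$. Then $\Var(Y_3^*|\Omega)\in[2v,2v+s_0]$. Let $\Omega'$ be a further noisy copy of $Y_3^*$ that reduces this variance to exactly $2v$. Given $\Omega$, it carries $o(1)$ nats. Define the state $+$ on $(Y_3^*,V_3^*)$ by
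\[
\theta^+=\E[Y_3^*|\Omega,\Omega'],\qquad L^+=(L_1,L_2,\Omega,V_3^*,\Omega').
\]
Up to a function of $L^+$, the vector $A^+$ equals $A_1+A_2$ minus the noise in $\Omega$. By Lemma \ref{lem:cont}(a), this noise changes the entropies in $\alpha^+$ and $\beta_j^+$ by $o(1)$. Since conditioning reduces entropy, $\beta_j^+\le\beta_{2j}+o(1)$.

Next we bound the information added by the new components of $L^+$. We have $I(\Omega;A_1,A_2|L_1,L_2)=0$. Given $A_1,A_2,L_1,L_2,\Omega$, the vector $Y_3^*$ is Gaussian with variance $\approx s_0$. Also
\[
\Omega-\theta_1-\theta_2=Y_3^*-Y_1^*-Y_2^*+G_{s_0}.
\]
So \eqref{eq:ref} gives
\[
I(V_3^*;A_1,A_2|L_1,L_2,\Omega)\le\psi^*(s_0)+o(1)-(\ell(s_0)-\kappa)\le2\kappa+o(1).
\]
Consequently
\begin{equation}\label{eq:plus}
\ell(s_1)+\alpha^+\le I(L_1,L_2;A_1+A_2+G_{s_1})+2\kappa+o(1).
\end{equation}

\emph{The fibre.} Now let $\Gamma=A_1+A_2+G_{s_1}$. Then $\Var(A_1|\Gamma)\in[v/2,v/2+s_1]$. Let $\Gamma'$ be a noisy copy of $A_1$ that reduces this variance to exactly $v/2$. Given $\Gamma$, it carries $o(1)$ nats. Define the state $-$ on $(Y_1^*,V_1^*)$ by
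\[
\theta^-=\theta_1+\E[A_1|\Gamma,\Gamma'],\qquad L^-=(L_1,L_2,\Gamma,\Gamma').
\]
With $\tilde A_1=A_1+G_{s_1}$ we have $\ell(s_1)+\alpha^-\le I(L_1,L_2;\tilde A_1|\Gamma)+o(1)$. Both $\Var(A_1|\Gamma,\tilde A_1)$ and $\Var(A_2|\Gamma,A_1)$ are $\approx s_1$. So Lemma \ref{lem:psi}(c) gives
\[
I(L_1,L_2;\Gamma,\tilde A_1)\le2\ell(s_1)+2\alpha+o(1).
\]
Together with \eqref{eq:plus}, this proves the first inequality.

For the last inequality, take $j$ copies of this construction. Let $S$ and $S'$ be the sums of the vectors $A_1$ and $A_2$, and let $t=js_2v$. The vectors $P=S+S'+G_{2t}$ and $Q=(S-S')/2+G_{t/2}$ are independent, and together they are equivalent to $(S+G_t,S'+G_t)$. Thus
\[
2I(L^j;S_j+G_t)=I(L^{2j};P)+I(L^{2j},P;Q).
\]
The first term on the right is $\ell(2t)-\beta_{2j}$. We can generate $P$ by adding independent noise to the sum of the vectors $\Gamma$. So the second term is at most $I((L^-)^j;Q)$. Up to a function of $L^-$, the vector $(A_1-A_2)/2$ equals $A^-$ plus half the noise in $\Gamma$. By Lemma \ref{lem:cont}(a), the second term is at most $\ell(t/2)-\beta_j^-+o(1)$. Finally $\ell(2t)+\ell(t/2)=2\ell(t)$. \qed

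\subsection{Choice of a State}

\begin{lemma}\label{lem:state}
Put $\Delta=rn^{\epsilon/2}$. If $K$ is large in terms of $\epsilon$, some state of level $v\in[8,w/4]$ has $\alpha\le\Delta$ and $\beta_m\le\Delta$.
\end{lemma}
\pf For each state put
\[
x=2(1+\log_2m)(\alpha+10K^2\kappa),\qquad y_j=\beta_j+x,\qquad\Pi_j=\sqrt x+\sqrt{y_j}.
\]
By \eqref{eq:flat} and \eqref{eq:betalow}, $y_j\ge x/2>0$. For $z=x$ and for $z=y_j$, Lemma \ref{lem:ops} gives $z^++z^-\le2z(1+K^{-2})$. Expanding the squares, we obtain
\begin{equation}\label{eq:conc}
(\sqrt{z^+}-\sqrt z)^2+(\sqrt{z^-}-\sqrt z)^2\le2\sqrt z\,\big[(2+K^{-2})\sqrt z-\sqrt{z^+}-\sqrt{z^-}\big].
\end{equation}
The same lemma gives
\begin{equation}\label{eq:step}
y_{2j}\le y_j+(y_j-y_j^-)+(x^--x)+1 .
\end{equation}

Let $\mu_j>0$ be the infimum of $\Pi_j/\sin(\pi i/K)$ over all states of level $2^{i+2}$, $1\le i\le K-1$. The sine keeps the level away from the ends of its range. Choose a state within a factor $1+K^{-2}$ of the infimum. Then
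\[
\Pi_j^\pm\ge\mu_j\sin(\pi(i\pm1)/K).
\]
This also holds when $i\pm1$ is $0$ or $K$, as the sine then vanishes. Adding the two bounds gives
\[
\Pi_j^++\Pi_j^-\ge2\mu_j\cos(\pi/K)\sin(\pi i/K)\ge(2-O(K^{-2}))\Pi_j .
\]
Here and in the next three sentences the constants are absolute. The brackets in \eqref{eq:conc} for $z=x$ and $z=y_j$ are nonnegative and have sum $O(\Pi_j/K^2)$. So $|z^--z|=O(\Pi_j^2/K)$ in both cases. By \eqref{eq:step}, $y_{2j}\le y_j+O(\Pi_j^2/K)$, and hence
\[
\mu_{2j}\le(1+O(K^{-1/2}))\,\mu_j .
\]

The state with $L=(V^*,\theta)$ has $\alpha,\beta_1\le3\kappa$ by \eqref{eq:ref}. Thus $\mu_1^2=\tO(r)$ and $\mu_m^2\le m^{O(K^{-1/2})}\tO(r)$. For large $K$ this is at most $\Delta/4$. A state with $\Pi_m\le2\mu_m$ has the required properties. \qed

\medskip
Fix this state. By Lemma \ref{lem:psi}(a), \eqref{eq:flat} and \eqref{eq:upper},
\begin{equation}\label{eq:good}
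I(L^m;S_m+G_\tau)\ge\ell(\tau)-\Delta,\qquad I(L^j;S_j+G_\tau)\le\ell(\tau)+\tO(\Delta),\qquad I(L^j;S_j+G_t)=\tO(\Delta)
\end{equation}
for fine $\tau\ge u$, for $t\ge v$, and for powers of two $j\le m$.

\section{Construction of the lattice}\label{sec:lattice}

From now on $s=n^{-a-12}$, $t=n^9$ and $N=n^2$. This section proves the following.

\begin{lemma}\label{lem:lattice}
There is a lattice $\Lambda\subset\R^n$, containing $n$ independent vectors of length at most $2n$, such that
\[
\log\vol\Lambda\ge h(Z)-\tO(\Delta),\qquad I(A;[A+G_s]\mid L)=\tO(\Delta).
\]
\end{lemma}

We measure how sparse a distribution is by
\[
\cK_{\tau,\tau'}(W|\Omega)=h(W+G_{\tau'}|\Omega)-h(W+G_\tau|\Omega),\qquad\tau<\tau' .
\]
This equals $I(G';W+G_\tau+G'|\Omega)$ with $G'=G_{\tau'-\tau}$. So it lies in $[0,\frac n2\log(\tau'/\tau)]$, and it does not decrease under further conditioning on variables independent of the noises. In particular, it does not increase when an independent vector is added to $W$.

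\subsection{Almost Periods}

Let $F$ be a vector with the conditional law of $S_m+G_u$ given a value of $L^m$. Let $\|x\|_F$ be the total variation distance between $F$ and $F+x$. It is symmetric and subadditive in $x$. Put
\[
T=\{x\in\R^n:\ |x|\le n,\ \|x\|_F\le n^{-27}\}.
\]
Let $(A,L)$ be a further copy of the state, and let $A'$ be a conditionally independent copy of $A$ given $L$. We claim that the value of $L^m$ can be fixed so that
\begin{equation}\label{eq:F}
\Pr(A-A'\notin T)\le n^{-15},\qquad\E|F|^2\le n^{110},\qquad\cK_{s/4,t}(F)\ge\ell(s/4)-\tO(\Delta).
\end{equation}
The $m+1$ summands are independent given their labels. By symmetry,
\[
I(A;S_m+G_u+A\mid L^m,L)\le\frac1{m+1}\cdot\frac n2\log\Big(1+\frac{(m+1)v}u\Big)\le n^{-98}.
\]
Pinsker's inequality gives $\E\|A-A'\|_F\le2n^{-49}$. The event $|A-A'|>n$ has exponentially small probability. So by Markov's inequality the first two conditions fail with probability $O(n^{-2})$ over $L^m$. By \eqref{eq:good}, the mean of $\cK_{s/4,t}(F)$ is at least $\ell(s/4)-\tO(\Delta)$. This variable lies between $0$ and $O(n\log n)$. It therefore exceeds its mean minus one with probability at least of order $1/(n\log n)$. This proves the claim.

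Let $\eta=n^{-13}\sqrt s$. Choose a maximal sequence in $T$ whose subset sums are pairwise more than $\eta$ apart. If it has $k$ terms, comparison of volumes gives $2^k\le(1+2kn/\eta)^n$. Hence $k\le N$. Pad the sequence with zeros to form the columns of an $n\times N$ matrix $\Phi$. Then $\|\Phi\|\le n^2$, and by maximality
\begin{equation}\label{eq:cover}
\text{every }x\in T\text{ is within }\eta\text{ of }\Phi z\text{ for some }z\in\{0,\pm1\}^N .
\end{equation}

\subsection{Counting Integer Combinations}

Let $\xi\sim\mathcal N(0,M^2I_N)$, and let $\cE$ be the error in the mean-square estimation of $\xi$ from $\Phi\xi+G_\tau$. Its covariance is $Q=(M^{-2}I+\Phi^T\Phi/\tau)^{-1}$. Define
\[
\cD(M,\tau)=-h(\cE\bmod\Z^N).
\]

\begin{lemma}\label{lem:count}
If $n^{15}\le M\le n^{21}$ and $s/4\le\tau\le n^9s$, then $|\cD(M,\tau)-\ell(\tau)|=\tO(\Delta)$.
\end{lemma}
\pf Write $\xi=\vartheta+k$ with $\vartheta\in[0,1)^N$ and $k\in\Z^N$, and put $W=\Phi\xi$. Then $I(\vartheta;W+G_\tau)=h(\vartheta)+\cD(M,\tau)$. At noise level $t$ we have $Q\succeq N^2I$, so $0\le\cD(M,t)\le1$ by Lemma \ref{lem:torus}(b). Therefore
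\begin{equation}\label{eq:DK}
\cD(M,\tau)=\cK_{\tau,t}(W|\vartheta)-\cK_{\tau,t}(W)+O(1).
\end{equation}

By subadditivity, $\E\|\Phi k\|_F\le N(M+1)n^{-27}\le n^{-2}$. Lemma \ref{lem:cont}(b) and \eqref{eq:F} give
\[
\cK_{\tau,t}(W|\vartheta)\ge\cK_{\tau,t}(F+\Phi k|\vartheta)=\cK_{\tau,t}(F)+o(1)\ge\ell(\tau)-\tO(\Delta).
\]

For the reverse bound, let $j\in[n^{11},2n^{11})$ be a power of two. Let $R=S_j-S_j'$ be the sum of $j$ independent copies of $A-A'$, independent of $\xi$. By \eqref{eq:F} and \eqref{eq:cover}, outside an event of probability $2n^{-4}$, $R$ is within $j\eta$ of $\Phi z$ for an integer vector $z$ with $|z|\le jn$. Shifting $\xi$ by $z$ leaves $\vartheta$ unchanged, and changes the law of $\xi$ by at most $|z|/M\le2n^{-3}$ in total variation. By both parts of Lemma \ref{lem:cont},
\[
\cK_{\tau,t}(W|\vartheta)=\cK_{\tau,t}(W+R|\vartheta)+o(1)\le\cK_{\tau,t}(S_j|L^j)+o(1)\le I(L^j;S_j+G_\tau)+o(1).
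\]
The last step uses $jv+t\approx jv$. By \eqref{eq:good}, the right side is at most $\ell(\tau)+\tO(\Delta)$. The same argument gives $\cK_{t,2t}(W|\vartheta)=\tO(\Delta)$.

Finally, for every $x\ge0$,
\[
\log\frac{x+t}{x+\tau}\le O(\log n)\,\log\frac{x+2t}{x+t},
\]
as one sees by treating $x\le t$ and $x>t$ separately. Summing over the eigenvalues of the covariance of the Gaussian vector $W$ gives $\cK_{\tau,t}(W)\le O(\log n)\,\cK_{t,2t}(W)=\tO(\Delta)$. Substitute these bounds in \eqref{eq:DK}. \qed

\subsection{Integer Coordinates}

Take $M=n^{16}$ and $\tau=s$ in the definition of $\cE$ and $Q$. Replacing $(M,s)$ by $(\lambda M,\lambda^2s)$ replaces $\cE$ by $\lambda\cE$. So Lemma \ref{lem:count} gives
\begin{equation}\label{eq:d}
d(\lambda):=-h(\lambda\cE\bmod\Z^N)=\ell(s)-n\log\lambda\pm\tO(\Delta),\qquad\tfrac12\le\lambda\le4N^2 .
\end{equation}
For an integer matrix $P$ with $k$ independent rows, put $d_P(\lambda)=-h(\lambda P\cE\bmod\Z^k)$. These quantities are divergences from the uniform law, so
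\begin{equation}\label{eq:dP}
-h(\lambda P\cE)\le d_P(\lambda)\le d(\lambda).
\end{equation}

\begin{lemma}\label{lem:P}
Some $P\in\Z^{n\times N}$ of rank $n$ satisfies $-h(P\cE)\ge\ell(s)-\tO(\Delta)$.
\end{lemma}
\pf Give $\R^N$ the norm $(p^TQp)^{1/2}$. Choose integer vectors $p_1,p_2,\dots,p_k$, for as long as possible, each at positive distance less than $1/N$ from the span of its predecessors. Let the rows of $P$ be a basis of the integer points in the final span.

Every other integer vector is at distance at least $1/N$ from this span. Complete $P$ to a unimodular matrix, and apply Lemma \ref{lem:torus}(b) to the remaining coordinates conditionally on $P\cE$. This gives $d(\lambda)\le d_P(\lambda)+1$ for $\lambda\ge N^2$. Let $\lambda_0\in[N^2,2N^2)$ be a power of two. By \eqref{eq:d} and \eqref{eq:dP},
\[
d_P(\lambda_0)-d_P(2\lambda_0)\ge n\log2-\tO(\Delta).
\]
Lemma \ref{lem:torus}(a) shows that $k\ge n-\tO(\Delta)$, and that the same bound holds with any smaller power of two in place of $\lambda_0$. Summing these bounds gives $d_P(1)\ge\ell(s)-\tO(\Delta)$.

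We next remove the reduction modulo $\Z^k$. A nonzero $z\in\Z^k$ defines a linear functional on the span that is integral on its integer points. Consider the first $p_i$ on which this functional is nonzero. It takes the same value on the component of $p_i$ orthogonal to the earlier vectors, which has norm below $1/N$. Hence $z^T(PQP^T)^{-1}z\ge N^2$. By Lemma \ref{lem:torus}(c),
\[
-h(P\cE)\ge\ell(s)-\tO(\Delta).
\]
Now \eqref{eq:d} and \eqref{eq:dP} at $\lambda=1/2$ give $k\le n+\tO(\Delta)$.

It remains to change the rank to $n$, at a cost of $O(\log n)$ per dimension. If $k<n$, append standard basis vectors outside the span. Each has norm at most $M$. If $k>n$, choose a coordinate that does not vanish on the row lattice, and pass to the sublattice on which it vanishes. The discarded basis vector is at distance at least $\lambda_{\min}(Q)^{1/2}\ge n^{-O(1)}$ from the new span. In both cases $h(P\cE)$ grows by at most $O(\log n)$. \qed

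\subsection{Proof of Lemma \ref{lem:lattice}}

Write $\E[P\xi|\Phi\xi+G_s]=\Xi(\Phi\xi+G_s)$, and put $B=P-\Xi\Phi$. The covariance of $P\cE$ is
\[
\Sigma=M^2BB^T+s\,\Xi\Xi^T .
\]
If $M$ is replaced by $M/2$, the same estimator has error covariance $\Sigma'=\frac14M^2BB^T+s\,\Xi\Xi^T$, which dominates that of the optimal estimator. Apply \eqref{eq:dP} and Lemma \ref{lem:count} with $M/2$. This gives $-\frac12\log\det(2\pi e\Sigma')\le\ell(s)+\tO(\Delta)$. By Lemma \ref{lem:P}, the contraction $\Theta=\sqrt s\,\Sigma^{-1/2}\Xi$ satisfies
\[
\det\big(\tfrac14I+\tfrac34\Theta\Theta^T\big)=\det\Sigma'/\det\Sigma\ge e^{-\tO(\Delta)} .
\]
So only $\tO(\Delta)$ singular values of $\Theta$ are below $1/2$. Raise these to $1$, and call the resulting matrix $\Theta_1$. Define
\[
\Psi=\sqrt s\,\Theta_1^{-1}\Sigma^{-1/2},\qquad\Lambda=\Psi\Z^n .
\]
Since $|\det\Theta_1|\le1$, Lemma \ref{lem:P} gives $\log\vol\Lambda\ge\frac n2\log(2\pi e)-\tO(\Delta)$. For $z\in\Z^N$,
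\begin{equation}\label{eq:round}
\Psi Pz=\Theta_1^{-1}\Theta\,\Phi z+\sqrt s\,\Theta_1^{-1}\Sigma^{-1/2}Bz .
\end{equation}
The last term has norm at most $2\sqrt s\,|z|/M$. Both $\Theta_1^{-1}\Theta$ and $I-\Theta_1^{-1}\Theta$ are contractions, and the range $E$ of the latter has dimension $\tO(\Delta)$. Taking $z$ to be the standard basis vectors gives a spanning set of lattice vectors of length at most $2n$.

By \eqref{eq:cover} and \eqref{eq:round}, every $x\in T$ is congruent modulo $\Lambda$ to $e+e'$, with $e\in E$, $|e|\le2n$ and $|e'|\le\sqrt s/n$. Let $R$ be this representative of $A-A'$ when $A-A'\in T$. Otherwise let $R=A-A'$ and $e=0$. Then
\[
h([A+G_s]|L)=h([R+G_s]|L,A')\le h([R+G_s]).
\]
By data processing, \eqref{eq:F} and Lemma \ref{lem:cont},
\[
I(A;[A+G_s]|L)\le I(R;R+G_s)\le I(e;e+G_s)+o(1)\le\frac{\dim E}2\log\Big(1+\frac{4n^2}s\Big)+o(1).
\]
This is $\tO(\Delta)$. \qed

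\section{Proof of Theorem \ref{thm:main}}\label{sec:finish}

It remains to pass from the modified label to the original messages. Write
\[
\chi_\tau(B|L')=I(B;[B+G_\tau]\mid L')=h([B+G_\tau]|L')-h([G_\tau]).
\]
This decreases with $\tau$ and under conditioning.

\begin{lemma}\label{lem:remove}
Let $L'$ be a label and $\Omega$ an observation of a Gaussian vector $B$. Let $t_1<t_2=\Var(B|\Omega)$. Then
\[
\chi_\tau(B|L')\le\frac{\Var B-t_1}{t_2-t_1}\,\big(\chi_\tau(B|L',\Omega)+\psi_{L'}(t_1)\big).
\]
\end{lemma}
\pf Let $L''=(L',[B+G_\tau])$. The chain rule gives
\[
\psi_{L''}(t_1)-\psi_{L''}(t_2)\le\psi_{L'}(t_1)+\chi_\tau(B|L',\Omega),\qquad\chi_\tau(B|L')\le\psi_{L''}(t_2)+\chi_\tau(B|L',\Omega).
\]
Combine these with Lemma \ref{lem:psi}(b). \qed

\medskip
\emph{Part (i).} By \eqref{eq:ref} and \eqref{eq:flat}, $I(L;A+G_s|V^*,\theta)\le\alpha+O(\kappa)$. So Lemma \ref{lem:lattice} gives $\chi_s(Y^*|V^*,\theta)=\tO(\Delta)$. Lemma \ref{lem:remove} with $t_1=2$ removes $\theta$. Conditioning on all summands of $Y^*$ but the first, we get
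\[
\chi_s(Y|V)\le\chi_s(Y^*|V^*)=\tO(\Delta).
\]

For the other encoder, let $\tilde Z=Z+G_s$ and $s'=n^2s$. By Lemma \ref{lem:conv},
\[
I(V;X|U,\tilde Z)=I(V;X,\tilde Z)-I(V;U,\tilde Z)=O(r).
\]
The vector $X-\tilde Z$ is $Y$ plus independent noise of variance $s$. Hence
\[
\chi_{s'}(X|U,V,\tilde Z)\le h([Y+G_{s+s'}]|V)-h([G_{s'}])\le\chi_s(Y|V)+\tfrac n2\log(1+s/s').
\]
Thus $\chi_{s'}(X|U,\tilde Z)=\tO(\Delta)$. Since $\Var(X|\tilde Z)\ge\sigma^2$, Lemma \ref{lem:remove} with $t_1=1$ removes $\tilde Z$. As $s'\le n^{-a}$ and $\tO(\Delta)\le rn^\epsilon$ for large $n$, part (i) follows.

\emph{Part (iii).} Let $\tau=n^{-a}$ and $g(\cdot)=h([G_\cdot])$. Let $\Omega$ be an observation of $X$ with $\Var(X|\Omega)=1$. Then
\[
g(4+4\tau)-g(1+\tau)\le I([\tilde X];\Omega)\le\psi_U(1)+\chi_\tau(X|U)=\tO(\Delta).
\]
The dual of $\Lambda$ has minimum distance at least $1/(2n)$, by Lemma \ref{lem:lattice}. So $g(4n^2N^2)\ge\log\vol\Lambda-1$ by Lemma \ref{lem:torus}(b). Applying Lemma \ref{lem:torus}(a) over $O(\log n)$ scales, and using $g(1+\tau)\le g(1)+o(1)$, we obtain
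\[
h([Z])=g(1)\ge\log\vol\Lambda-\tO(\Delta)\ge h(Z)-\tO(\Delta).
\]

\emph{Part (ii).} By the two parts already proved,
\[
I(U;[\tilde X])=g(\Var X+\tau)-g(\tau)-\chi_\tau(X|U)\ge g(1)-h(G_\tau)-\tO(\Delta)\ge\ell(\tau)-\tO(\Delta).
\]
By \eqref{eq:tight}, $I(U;\tilde X)\le\ell(\tau)+O(r)$. The difference of these two quantities is $I(U;\tilde X|[\tilde X])$. The same argument applies to $V$. \qed

\section{Conclusion}\label{sec:concl}

For strongly correlated Gaussian sources at high resolution, the common lattice in the scheme of Krithivasan and Pradhan cannot be dispensed with. Every optimal code bins along the cosets of one lattice, shared by both encoders, and that lattice is a good channel code.

The theorem has limits. It requires the distortion to be polynomially small in the blocklength, and we have not optimized the exponent or $\rho_0$. It does not describe the quantization cells inside a bin, which need not come from a lattice (see Appendix \ref{app:ach}). We have not proved the corresponding statement for fixed $D$ as $n\to\infty$, or for redundancies that are $o(n)$ but not $O(n^{1-\delta})$.

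\appendix
\section{Proofs of the preliminary lemmas}\label{app:prelim}

\textbf{Lemma \ref{lem:psi}.} For (a), let $\Omega'$ refine $\Omega$. Then $I(L;\Omega'|\Omega)\le I(A;\Omega'|\Omega)=\frac n2\log(t/t')$.

For (b), write $A=B_w$ for a Brownian motion $B$ that is independent of $L$ given $A$. Then $\psi_L(w-\tau)=I(L;B_\tau)$. The increment of this function over $[\tau,\tau+\delta]$ is $I(L,B_\tau;B_{\tau+\delta}-B_\tau)$. By exchangeability of the Brownian increments given their sum, for $\tau'\ge\tau$ it equals $I(L,B_\tau;B_{\tau'+\delta}-B_{\tau'})$. Revealing the path up to time $\tau'$ bounds this by the increment over $[\tau',\tau'+\delta]$. So $\psi_L$ is convex, and (b) follows from $\psi_L(w)=0$.

Part (c) is data processing.

\medskip\noindent
\textbf{Lemma \ref{lem:cont}.} For (a), condition on $L$. Let $p_\lambda$ be the density of $W_\lambda=A+\lambda(A'-A)+G_u$. Then
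\[
\frac d{d\lambda}h(W_\lambda)=-\E\langle\nabla\log p_\lambda(W_\lambda),A'-A\rangle .
\]
The Fisher information of $p_\lambda$ is at most $n/u$. Apply the Cauchy--Schwarz inequality and average over $L$.

For (b), write the two laws as mixtures with a common component of weight $1-n^{-2}$. Revealing the component changes the entropy by $o(1)$. On the other component the entropy lies between $h(G_u)$ and the Gaussian bound, so it is $O(n\log n)$ in absolute value. That component has weight $n^{-2}$.

\medskip\noindent
\textbf{Lemma \ref{lem:torus}.} Let $\mathcal J(t)\le k/t$ be the Fisher information of $[G_t]$, so that $g'=\mathcal J/2$. The score of a sum of four independent copies is the conditional expectation of the average of their scores. Hence $\mathcal J(4t)\le\mathcal J(t)/4$, as in \cite{stam}. Integrating gives (a).

A lattice of dimension at most $N$ and minimum distance at least $N$ has at most $(2i+3)^N$ points with norm in $[iN,(i+1)N)$. So for large $N$ it satisfies $\sum_{z\ne0}e^{-|z|^2/16}\le1$.

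Applied to the dual lattice, this bounds the Fourier series of the density of $[G_1]$ by $2/\vol\Lambda$. This proves (b).

For (c), let $z$ be the lattice point nearest to $G_1$. Then $h(G_1)\le g(1)+H(z)$, and $H(z)\le\E|z|^2/16+\log2$ by Gibbs' inequality. Since $|z|\le2|G_1|$, and $z=0$ unless $|G_1|\ge N/2$, we have $\E|z|^2\to0$ as $N\to\infty$.

\section{Existence of codes with small redundancy}\label{app:ach}

We use the scheme of \cite{kp} with random quantizers in place of the fine lattices. Put
\[
q=(1-1/n)D/2,\qquad R=\sqrt n+\sqrt{8\log(1/D)}+1,
\]
and let $\mathcal B_x$ be the ball of radius $x$ about the origin. Draw $\Lambda$ from the invariant measure on lattices of volume $D^{-4}\vol\mathcal B_R$. By Siegel's theorem \cite{siegel}, the expected number of nonzero lattice points in a fixed set is its volume divided by $\vol\Lambda$.

Each encoder has a list of
\[
N_0=\big\lceil4\log(1/D)\,\vol\Lambda/\vol\mathcal B_{\sqrt{nq}}\big\rceil
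\]
independent uniform points of $\R^n/\Lambda$. It sends the index of the first point within $\sqrt{nq}$ of its source, or an arbitrary index if there is none. The decoder outputs a representative in $\mathcal B_R$ of the difference of the two points, or $0$ if there is none.

If the minimum distance of $\Lambda$ exceeds $2\sqrt{nq}$ and both encoders succeed, their errors $e_1,e_2$ are independent and uniform on $\mathcal B_{\sqrt{nq}}$. Otherwise define $e_1,e_2$ by fresh uniform draws. They are then independent of $(\Lambda,X,Y)$.

Each of the following five events has probability at most $D^4$: the minimum distance is too small; the first encoder fails; the second encoder fails; $|Z|>R-1$; a nonzero lattice translate of $Z+e_1-e_2$ lies in $\mathcal B_R$. Outside these events, $\hat Z=Z+e_1-e_2$. Since $R^2=O(n)$, the Cauchy--Schwarz inequality gives
\[
\E|Z-\hat Z|^2\le2nq+O(nD^2)\le nD .
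\]
Some realization of the lattice and lists meets this bound. Its total length is
\[
2\log N_0=2n\log\frac R{\sqrt{nq}}+O(\log(1/D))=n\log\frac2D+O\big(\sqrt{n\log(1/D)}\big).
\]

\begin{thebibliography}{99}

\bibitem{sw} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' {\em IEEE Trans. Inform. Theory}, vol.~19, pp.~471--480, 1973.

\bibitem{berger} T.~Berger, ``Multiterminal source coding,'' in {\em The Information Theory Approach to Communications}, CISM lectures, 1977.

\bibitem{tung} S.-Y. Tung, {\em Multiterminal source coding}. PhD thesis, Cornell University, 1978.

\bibitem{zb} R.~Zamir and T.~Berger, ``Multiterminal source coding with high resolution,'' {\em IEEE Trans. Inform. Theory}, vol.~45, pp.~106--117, 1999.

\bibitem{wtv} A.~B. Wagner, S.~Tavildar, and P.~Viswanath, ``Rate region of the quadratic Gaussian two-encoder source-coding problem,'' {\em IEEE Trans. Inform. Theory}, vol.~54, pp.~1938--1961, 2008.

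\bibitem{km} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' {\em IEEE Trans. Inform. Theory}, vol.~25, pp.~219--221, 1979.

\bibitem{kp} D.~Krithivasan and S.~S. Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' {\tt arXiv:0707.3461}, 2007.

\bibitem{wagner} A.~B. Wagner, ``On distributed compression of linear functions,'' {\em IEEE Trans. Inform. Theory}, vol.~57, pp.~79--94, 2011.

\bibitem{mt} M.~A. Maddah-Ali and D.~Tse, ``Interference nulling in distributed lossy source coding,'' Tech. Rep. UCB/EECS-2010-12, University of California, Berkeley, 2010.

\bibitem{yx} Y.~Yang and Z.~Xiong, ``Distributed compression of linear functions: Partial sum-rate tightness and gap to optimal sum-rate,'' {\em IEEE Trans. Inform. Theory}, vol.~60, 2014.

\bibitem{ng} B.~Nazer and M.~Gastpar, ``The case for structured random codes in network capacity theorems,'' {\tt arXiv:0802.0342}, 2008.

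\bibitem{tw} Y.~Tsujino and S.~Watanabe, ``The condition for structured coding to improve random coding in the binary modulo-sum problem,'' {\tt arXiv:2606.25570}, 2026.

\bibitem{pz} T.~Philosof and R.~Zamir, ``On the loss of single-letter characterization: The dirty multiple access channel,'' {\em IEEE Trans. Inform. Theory}, vol.~55, 2009.

\bibitem{sp} F.~Shirani and S.~S. Pradhan, ``On the sub-optimality of single-letter coding over networks,'' {\tt arXiv:1705.00410}, 2017.

\bibitem{ggmt} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' {\em Ann. of Math.}, vol.~201, 2025.

\bibitem{rag} R.~Raghavan, ``Improved bounds for the Freiman--Ruzsa theorem,'' {\tt arXiv:2512.11217}, 2025.

\bibitem{chang} M.-C. Chang, ``A polynomial bound in Freiman's theorem,'' {\em Duke Math. J.}, vol.~113, pp.~399--419, 2002.

\bibitem{oohama} Y.~Oohama, ``The rate-distortion function for the quadratic Gaussian CEO problem,'' {\em IEEE Trans. Inform. Theory}, vol.~44, pp.~1057--1070, 1998.

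\bibitem{pw} Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' {\em IEEE Trans. Inform. Theory}, vol.~62, 2016.

\bibitem{stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' {\em Information and Control}, vol.~2, pp.~101--112, 1959.

\bibitem{siegel} C.~L. Siegel, ``A mean value theorem in geometry of numbers,'' {\em Ann. of Math.}, vol.~46, pp.~340--347, 1945.

\end{thebibliography}
\end{document}
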